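\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*,topsep=3pt,itemsep=2pt}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\feq}{f_{\mathrm{eq}}}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the fifth-order law for upper deviations\\
of the Sherrington--Kirkpatrick free energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Sherrington--Kirkpatrick model at inverse temperature $\beta>1$. Pei recently
showed that forcing an atom $\theta$ at zero raises the Parisi minimum by
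$c_\beta\theta^5(1+o(1))$, described the first positive contact of the constrained minimizer,
and deduced the constant in the six-fifths law predicted by Parisi and Rizzo. We give a short
proof of this theorem and of its version for mixtures. Near zero, the distribution function of
the minimizer is first constant and then equal to one explicit increasing function, and two
integrations by parts produce all the constants. We also prove, by completing a square, that
the Parisi measure accumulates at zero. The original proof imports this fact from a theorem of
Lopatto or from a computer-assisted argument. Our only outside inputs are standard properties of
the Parisi functional and the published fractional-moment formula.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The upper tail of the free energy}

For $\sigma\in\{-1,1\}^N$ let $H_N(\sigma)$ be centered jointly Gaussian variables with
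\[
 \E H_N(\sigma)H_N(\sigma')=N\xi(\sigma\cdot\sigma'/N),
 \qquad\text{and set}\qquad Z_N=2^{-N}\sum_\sigma e^{H_N(\sigma)} .
\]
The choice $\xi(t)=\beta^2t^2/2$ is the Sherrington--Kirkpatrick (SK) model. The Parisi formula
\cite{Gue03,Tal06} gives the limit $\feq$ of $N^{-1}\log Z_N$. Our subject is the probability of
exceeding $\feq$ by a small fixed $\delta$ when $\beta>1$.

Fractional moments of $Z_N$ reduce this question to the Parisi problem for measures with an atom
of mass at least $\theta$ at zero \cite{Tal07,CM19}. Kondor \cite{Kon83}, near $\beta=1$, and
Parisi and Rizzo \cite{PR09}, at all $\beta>1$, predicted that the constraint costs an explicit
multiple of $\theta^5$. The corresponding rate is an explicit multiple of $\delta^{6/5}$. Aronow
and Lopatto \cite{AL26} established both exponents, and Pei \cite{Pei26b} obtained the constants.
This note gives a simpler proof of Pei's theorem.

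\subsection{The constrained Parisi problem}

Throughout, $\xi(t)=\sum_{p\ge2}\beta_p^2t^p$ has radius of convergence greater than one,
$a_0:=\xi''(0)>0$ and $\xi'''(0)=0$. For a probability measure $\zeta$ on $[0,1]$ with
distribution function $\alpha_\zeta(t)=\zeta([0,t])$, the Parisi equation, functional and
diffusion are
\begin{gather}
 \partial_t\Phi_\zeta+\tfrac12\xi''\bigl(\Phi_{\zeta,xx}+\alpha_\zeta\Phi_{\zeta,x}^2\bigr)=0,
 \qquad\Phi_\zeta(1,x)=\log\cosh x,\label{eq:pde}\\
 P_\zeta=\Phi_\zeta(0,0)-\frac12\int_0^1t\,\xi''(t)\alpha_\zeta(t)\,dt,\notag\\
 dX_t=\xi''(t)\alpha_\zeta(t)\Phi_{\zeta,x}(t,X_t)\,dt+\sqrt{\xi''(t)}\,dB_t,\qquad X_0=0 .\notag
\end{gather}
The functional is continuous and strictly convex. So for each $\theta\in[0,1]$ it has a unique
minimizer $\zeta_\theta$ subject to $\zeta(\{0\})\ge\theta$. Put
\[
 p(\theta)=P_{\zeta_\theta},\qquad\Lambda(\theta)=\theta p(\theta),\qquad
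 \Sigma(f)=\inf_{0\le\theta\le1}\{\Lambda(\theta)-\theta f\},\qquad f_1=\Lambda'(1).
\]
We will see that $\Lambda\in C^1[0,1]$, so it agrees with the closed extension used in
\cite{Pei26b}. The Parisi measure is $\zeta_*=\zeta_0$, and $\feq=p(0)$. Write
$\alpha_*=\alpha_{\zeta_*}$ and
\[
 U_*=\Phi_{\zeta_*,xx}(0,0),\qquad W_*=\Phi_{\zeta_*,xxxx}(0,0),\qquad
 D_*=\xi''''(0)U_*^2+a_0^3W_*^2 .
\]

\paragraph{Contacts.}
Let $h_\zeta(t)=\E\Phi_{\zeta,x}(t,X_t)^2-t$, and define the \emph{obstacle} $G_\zeta$ by
\begin{equation}\label{eq:G}
 G_\zeta'=-\tfrac12\xi''h_\zeta,\qquad\min_{[0,1]}G_\zeta=0 .
\end{equation}
The \emph{positive contacts} of $\zeta$ are the minimum points of $G_\zeta$ on $(0,1]$, that is,
its positive zeros. A contact $q$ is \emph{marginal} when
$\xi''(q)\E\Phi_{\zeta,xx}(q,X_q)^2=1$. A subscript $\theta$ stands for $\zeta_\theta$, and
$q_\theta$ is the smallest zero of $G_\theta$. In both theorems below $q_\theta>0$ for
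$\theta>0$, so that $q_\theta$ is the \emph{first positive contact} of $\zeta_\theta$.

\paragraph{Two conditions.}
We keep the names of \cite{Pei26b}:
\begin{gather}
 \zeta_*((0,\varepsilon))>0\quad\text{for every }\varepsilon>0,\tag{H}\label{H}\\
 \lim_{N\to\infty}N^{-1}\log\E Z_N^\theta=\Lambda(\theta)\quad\text{for every }\theta\in(0,1).
 \tag{FM}\label{FM}
\end{gather}
Condition \eqref{H} says that the support of $\zeta_*$ accumulates at zero. For the SK model,
\eqref{FM} is a case of \cite[Theorem~2.1]{CM19}; see Appendix~\ref{app}.

\subsection{The fifth-order and six-fifths laws}

The following are the main theorem of \cite{Pei26b} and its extension to mixtures. The sign
$\sim$ means that the ratio of the two sides tends to one.

\begin{theorem}[The SK model]\label{thm:sk}
Let $\xi(t)=\beta^2t^2/2$ and $\beta>1$. Then \eqref{H} holds, $\alpha_*$ is $C^1$ near zero, and
$\rho:=\alpha_*'(0)=\beta^5W_*^2/2>0$. Set $c_\beta=\frac9{640}\beta^3\rho^{-3}$.
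\begin{enumerate}
\item For all small $\theta>0$ the first positive contact $q_\theta$ is marginal. As
 $\theta\downarrow0$,
 \[
  p(\theta)-\feq\sim c_\beta\theta^5,\qquad q_\theta\sim\frac{3\theta}{2\rho},\qquad
  \zeta_\theta(\{q_\theta\})\sim\frac\theta2 .
 \]
\item As $\delta\downarrow0$, $\Sigma(\feq+\delta)\sim-\frac56(6c_\beta)^{-1/5}\delta^{6/5}$.
 For $f\in(\feq,f_1)$ the infimum defining $\Sigma(f)$ is attained at a unique $\theta_f$, and
 $q_{\theta_f}$ is marginal for all $f$ in some interval $(\feq,\feq+\bar\delta)$.
\item Let $Y_N$ be either $\log Z_N$ or
 $\log\sum_\sigma\exp\bigl(\beta N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j\bigr)-N\log2$, where the
 $g_{ij}$ are independent standard Gaussians. Then
 \begin{equation}\label{eq:ldp}
  \lim_{N\to\infty}N^{-1}\log\Prob(Y_N\ge Nf)=\Sigma(f)\qquad(\feq<f<f_1),
 \end{equation}
 and therefore, with $c=c_\beta$,
 \begin{equation}\label{eq:sixfifths}
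  \lim_{\delta\downarrow0}\delta^{-6/5}\lim_{N\to\infty}
  \Bigl(-\frac1N\log\Prob\bigl(Y_N\ge N(\feq+\delta)\bigr)\Bigr)=\frac56(6c)^{-1/5}.
 \end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Mixtures]\label{thm:local}
Assume \eqref{H}. Then $D_*>0$, $\zeta_*(\{0\})=0$ and $U_*=a_0^{-1/2}$. For some $\kappa>0$ the
support of $\zeta_*$ contains $[0,\kappa]$, $\alpha_*$ is $C^1$ on $[0,\kappa)$, and
$\rho:=\alpha_*'(0)=D_*/(2\sqrt{a_0})$. Set
$c=\frac9{640}a_0^{3/2}\rho^{-3}=9a_0^3/(80D_*^3)$.
\begin{enumerate}
\item For all small $\theta>0$ we have $0<q_\theta<\kappa$, $h_\theta=0$ on $[q_\theta,\kappa]$,
 and $q_\theta$ is marginal. As $\theta\downarrow0$, $q_\theta\sim3\theta/(2\rho)$ and
 $\zeta_\theta(\{q_\theta\})\sim\theta/2$.
\item As $\theta\downarrow0$,
 \[
  p'(\theta)\sim5c\theta^4,\quad p(\theta)-\feq\sim c\theta^5,\quad
  \Lambda(\theta)-\theta\feq\sim c\theta^6,\quad\Lambda'(\theta)-\feq\sim6c\theta^5 .
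 \]
\item $\Lambda$ is $C^1$ and strictly convex, and $\feq<f_1$. For $f\in(\feq,f_1)$ the infimum
 defining $\Sigma(f)$ is attained only at $\theta_f=(\Lambda')^{-1}(f)$. As
 $\delta=f-\feq\downarrow0$, the contact $q_{\theta_f}$ is eventually marginal, and
 \[
  \theta_f\sim\Bigl(\frac\delta{6c}\Bigr)^{1/5},\qquad
  q_{\theta_f}\sim\frac{3\theta_f}{2\rho},\qquad
  \Sigma(f)\sim-\frac56(6c)^{-1/5}\delta^{6/5}.
 \]
\item Under \eqref{FM}, the limits \eqref{eq:ldp} and \eqref{eq:sixfifths} hold for
 $Y_N=\log Z_N$.
\end{enumerate}
\end{theorem}

\subsection{How the proof works}

As in \cite{Pei26b}, we express $p'(\theta)$ through the obstacle, show that the contacts near
zero fill an interval, and compute on $[0,q_\theta]$. Four changes make the argument short.

\paragraph{One increasing function.}
It\^o's formula gives $h''=\omega(R-\alpha)$, with a positive weight $\omega$ and a quotient of
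moments $R$ whose slope near zero is close to $\rho$. We use $R$ both on and off the support. Its
monotonicity shows that $\alpha_\theta$ equals $\theta$ before $q_\theta$ and $R_\theta$ from
$q_\theta$ up to a fixed $\kappa$. The case $\theta=0$ describes the Parisi measure, and the atom
at $q_\theta$ is simply $R_\theta(q_\theta)-\theta$. This replaces the third-derivative calculus,
the approximation by a cubic and the curvature matching of \cite[Sections~4 and~5]{Pei26b}. No
quantitative stability estimate for the Parisi equation is needed.

\paragraph{Convexity of $p$.}
The function $p$ itself is convex, with Lagrange multiplier $G_\theta(0)$. This one inequality
yields the derivative of $p$, the saturation of the constraint and the strict convexity of
$\Lambda$, which have separate proofs in \cite{Pei26b}.

\paragraph{A barrier.}
To prove $W_*<0$ we compare $\Phi_{xxx}$ with a multiple of $\Phi_x\Phi_{xx}$. The difference
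vanishes on the whole parabolic boundary, so no estimate of a killed heat kernel is required.

\paragraph{A completed square.}
Condition \eqref{H} for the SK model follows from the same barrier and an elementary integral
inequality. A reader who takes \eqref{H} as known, as \cite{Pei26b} does, can omit this part.

\subsection{Organization}

Section~\ref{sec:proof} derives both theorems from four propositions. The first is proved in
Section~\ref{sec:cons}, the next two in Section~\ref{sec:curv}, and the last, which is \eqref{H},
in Section~\ref{sec:H}. Section~\ref{sec:prior} gives the sources of the ideas.
Appendix~\ref{app} contains the standard passage from fractional moments to probabilities.

\section{Proof of Theorems~\ref*{thm:sk} and~\ref*{thm:local}}\label{sec:proof}

\subsection{Four propositions}

Measures carry the weak topology.

\begin{proposition}[The cost of the constraint]\label{prop:cost}
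The map $\theta\mapsto\zeta_\theta$ is continuous on $[0,1]$, and $G_\theta$ vanishes on the
support of $\zeta_\theta-\theta\delta_0$. The function $p$ is convex and $C^1$ on $[0,1]$, with
$p'(\theta)=G_\theta(0)$.
\end{proposition}

\begin{proposition}[The curvature formula]\label{prop:curv}
For every $\zeta$ we have $h_\zeta(0)=0$, and
$h_\zeta'(t)=\xi''(t)\E\Phi_{\zeta,xx}(t,X_t)^2-1$ is Lipschitz. There are Lipschitz functions
$\omega_\zeta>0$ and $R_\zeta$, with $R_\zeta(0)=0$, such that
\begin{equation}\label{eq:curv}
 h_\zeta''=\omega_\zeta\,(R_\zeta-\alpha_\zeta).
\end{equation}
Here $h_\zeta''$ and $R_\zeta'$ exist as right derivatives at every point of $[0,1)$, and they are
continuous wherever $\alpha_\zeta$ is. As $(\zeta,t)\to(\zeta_*,0)$,
\begin{equation}\label{eq:limits}
 \omega_\zeta(t)\to\omega_*:=2a_0^2U_*^3,\qquad R_\zeta'(t)\to D_*/\omega_*>0 .
\end{equation}
\end{proposition}

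\begin{proposition}[The minimizers near zero]\label{prop:shape}
Assume \eqref{H}. Then $p'(\theta)>0$ and $q_\theta>0$ for $\theta>0$, and $q_\theta\to q_0=0$ as
$\theta\downarrow0$. There is $\kappa>0$ such that, for all small $\theta\ge0$,
\begin{equation}\label{eq:shape}
 h_\theta=0\ \text{ on }[q_\theta,\kappa],\qquad
 \alpha_\theta(t)=\begin{cases}\theta,&0\le t<q_\theta,\\
 R_\theta(t),&q_\theta\le t<\kappa.\end{cases}
\end{equation}
\end{proposition}

\begin{proposition}[Accumulation at zero]\label{prop:H}
Condition \eqref{H} holds for $\xi(t)=\beta^2t^2/2$ with $\beta>1$.
\end{proposition}

\subsection{Proof of Theorem~\ref*{thm:local}}

Take $\theta=0$ in \eqref{eq:shape}. Since $h_0'(0)=0$, we get $U_*=a_0^{-1/2}$ and
$\omega_*=2\sqrt{a_0}$. On $[0,\kappa)$ the function $\alpha_*=R_0$ is continuous, hence $C^1$ by
Proposition~\ref{prop:curv}. It vanishes at zero and has slope $\rho=D_*/(2\sqrt{a_0})>0$ there.
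After decreasing $\kappa$ it is strictly increasing on $[0,\kappa]$, so
$[0,\kappa]\subset\supp\zeta_*$.

(a) Let $\theta>0$ be small, and drop the subscript $\theta$. By \eqref{eq:shape},
$h(q)=h'(q)=0$, so $q$ is marginal. As $\theta\downarrow0$ we have $q\to0$ and
$\zeta_\theta\to\zeta_*$. Thus \eqref{eq:limits} gives, uniformly for $0<t\le q$,
\[
 \omega(t)\sim2\sqrt{a_0},\qquad R(t)\sim\rho t,\qquad\xi(t)\sim\tfrac12a_0t^2 .
\]
Integration by parts and \eqref{eq:curv} give
\[
 0=qh'(q)-h(q)+h(0)=\int_0^qt\,h''\,dt=\int_0^qt\,\omega\,(R-\theta)\,dt .
\]
Hence $\theta q^2/2\sim\rho q^3/3$, that is, $q\sim3\theta/(2\rho)$. By \eqref{eq:shape},
$\zeta_\theta(\{q\})=R(q)-\theta\sim\theta/2$.

(b) Since $G(q)=0$, Proposition~\ref{prop:cost} gives $p'(\theta)=\frac12\int_0^q\xi''h\,dt$. Move
both derivatives onto $h$, using $\xi(0)=\xi'(0)=0$ and $h(q)=h'(q)=0$:
\[
 p'(\theta)=\frac12\int_0^q\xi\,\omega\,(R-\theta)\,dt
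 =\frac{a_0^{3/2}}2\Bigl(\frac{\rho q^4}4-\frac{\theta q^3}3\Bigr)+o(q^4)
 \sim\frac{a_0^{3/2}\rho\,q^4}{72}\sim\frac{9a_0^{3/2}}{128\rho^3}\,\theta^4=5c\theta^4 .
\]
The other three relations follow by integration and from $\Lambda'=p+\theta p'$.

(c) The function $p$ is convex and $p'>0$ on $(0,1]$. So $\Lambda'=p+\theta p'$ is continuous and
increases strictly from $\feq$ to $f_1$, which identifies $\theta_f$. As $\delta\downarrow0$ we
have $\theta_f\to0$, and (b) gives
\[
 \delta=\Lambda'(\theta_f)-\feq\sim6c\theta_f^5,\qquad
 \Sigma(f)=\Lambda(\theta_f)-\theta_f\Lambda'(\theta_f)=-\theta_f^2p'(\theta_f)
 \sim-5c\theta_f^6\sim-\tfrac56\,\delta\,\theta_f .
\]
Together with (a), this proves (c).

(d) Lemma~\ref{lem:tilt} gives \eqref{eq:ldp}, and then (c) gives \eqref{eq:sixfifths}.\qed

\subsection{Proof of Theorem~\ref*{thm:sk}}

By Proposition~\ref{prop:H}, Theorem~\ref{thm:local} applies. Here $a_0=\beta^2$ and
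$D_*=\beta^6W_*^2$, so $\rho=\beta^5W_*^2/2$ and $c=c_\beta$. This gives everything except (c).
For (c), Appendix~\ref{app} shows that Lemma~\ref{lem:tilt} applies to both choices of $Y_N$.\qed

\section{The cost of the constraint}\label{sec:cons}

\subsection{Standard facts}

We use the following published facts about the Parisi functional. Locators refer to the arXiv
versions.

\begin{enumerate}[label=\textup{(F\arabic*)},ref=(F\arabic*)]
\item\label{F1} \cite[Propositions~1, 2 and~5]{AC15a}. The function $\Phi_\zeta(t,\cdot)$ is even,
 and $0<\Phi_{\zeta,xx}\le1$. For $j\ge1$, $\partial_x^j\Phi_\zeta$ is bounded and continuous on
 $[0,1]\times\R$. For $j\ge0$, it converges uniformly when $\zeta$ converges. If $\zeta$ has no
 atoms, every $\partial_t\partial_x^j\Phi_\zeta$ is continuous and \eqref{eq:pde} holds
 classically.
\item\label{F2} \cite[Proposition~1(ii)]{AC15a}. The expectation of a polynomial in finitely many
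 of the variables $\partial_x^j\Phi_\zeta(t,X_t)$, $j\ge1$, is jointly continuous in $(\zeta,t)$.
\item\label{F3} \cite[Theorem~2]{AC15b} and \cite[Theorem~2]{Che17}. The map
 $\zeta\mapsto P_\zeta$ is strictly convex, and for probability measures $\zeta,\nu$,
 \[
  \frac d{ds}P_{(1-s)\zeta+s\nu}\Big|_{s=0+}
  =\frac12\int_0^1\xi''h_\zeta\,(\alpha_\nu-\alpha_\zeta)\,dt=\int G_\zeta\,d(\nu-\zeta).
 \]
\end{enumerate}
The last equality is Fubini's theorem. In \cite{AC15a} the expectations in \ref{F2} are written,
by Girsanov's theorem, in terms of $M_t=\int_0^t\sqrt{\xi''}\,dB$:
\begin{equation}\label{eq:girsanov}
 \E F(X_t)=\E\Bigl[F(M_t)\exp\int_{[0,t]}\bigl\{\Phi_\zeta(t,M_t)-\Phi_\zeta(s,M_s)\bigr\}
 \,\zeta(ds)\Bigr].
\end{equation}
The summability assumptions on $(\beta_p)$ in these references are harmless. Indeed, the time
change $t\mapsto\xi'(t)/\xi'(1)$ turns $\Phi_\zeta$ and $X$ into those of an SK model, and the
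remaining term of $P_\zeta$ is linear in $\zeta$. By \ref{F1} and \ref{F2}, $P_\zeta$ and
$G_\zeta(0)$ are continuous in $\zeta$.

\subsection{Proof of Proposition~\ref*{prop:cost}}

The measures admissible at $\theta$ are $\theta\delta_0+(1-\theta)\mu$, where $\mu$ ranges over
the compact set of probability measures on $[0,1]$. Let $\theta_n\to\theta$. Every limit point of
$(\zeta_{\theta_n})$ is admissible at $\theta$. Passing to the limit in
$P_{\zeta_{\theta_n}}\le P_{\theta_n\delta_0+(1-\theta_n)\mu}$ shows that it is minimal, so it
equals $\zeta_\theta$. This proves continuity.

Let $t$ be a zero of $G_\theta$. Minimality and \ref{F3}, with
$\nu=\theta\delta_0+(1-\theta)\delta_t$, give $\int G_\theta\,d\zeta_\theta\le\theta G_\theta(0)$.
Since $G_\theta\ge0$ and $\zeta_\theta\ge\theta\delta_0$, equality holds, and $G_\theta$ vanishes
on the support of $\zeta_\theta-\theta\delta_0$. Convexity of $P$ now gives, for all
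$\theta,\theta'\in[0,1]$,
\[
 p(\theta')-p(\theta)\ge\int G_\theta\,d(\zeta_{\theta'}-\zeta_\theta)
 \ge(\theta'-\theta)\,G_\theta(0).
\]
So $p$ has a supporting line at every $\theta$, and its slope $G_\theta(0)$ is continuous in
$\theta$. Hence $p$ is convex and $C^1$, with $p'(\theta)=G_\theta(0)$.\qed

\section{The curvature formula and the marginal onset}\label{sec:curv}

Fix $\zeta$, put $a=\xi''$ and $\alpha=\alpha_\zeta$, and let $u,U,V,W$ be the first four spatial
derivatives of $\Phi_\zeta$. Inside an expectation they are evaluated at $(t,X_t)$. Let
\[
 L=a^{-1}\partial_t+\tfrac12\partial_x^2+\alpha u\,\partial_x ,
\]
so that $aL$ is the space-time generator of $X$ and
$L(F_1F_2)=F_1LF_2+F_2LF_1+\partial_xF_1\,\partial_xF_2$. When $\zeta$ has no atoms,
differentiating \eqref{eq:pde} gives
\begin{equation}\label{eq:L}
 Lu=0,\qquad LU=-\alpha U^2,\qquad LV=-3\alpha UV .
\end{equation}

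\subsection{A barrier for the third derivative}

\begin{lemma}\label{lem:barrier}
Let $\ell(t)=\frac12+\xi'(1)-\xi'(t)$. For every $\zeta$,
\[
 \ell V+uU\le0\qquad\text{on }[0,1]\times[0,\infty).
\]
In particular $V<0$ for $x>0$, and $W(0,0)<0$.
\end{lemma}

\begin{proof}
Measures without atoms are dense, so by \ref{F1} we may assume that $\zeta$ has none. The
function $Q=\ell V+uU$ vanishes at $x=0$ by parity, and at $t=1$ because
$\tanh''=-2\tanh\tanh'$. Put $k=3\alpha U+(1-U)/\ell$. By \eqref{eq:L} and $L\ell=-1$,
\[
 LQ=-V-3\alpha\ell UV-\alpha uU^2+UV,\qquad\text{so}\qquad
 LQ+kQ=uU\Bigl(2\alpha U+\frac{1-U}\ell\Bigr).
\]
This is nonnegative for $x\ge0$, where $u\ge0$. Start the diffusion from $x\ge0$ at time $t$, and
stop it when it reaches zero or at time one. Then $Q(s,X_s)\exp\int_t^s(ak)(s',X_{s'})\,ds'$ is a
bounded submartingale with final value zero, so $Q(t,x)\le0$.

Since $uU>0$ for $x>0$, we get $V<0$ there. Dividing $Q(0,x)\le0$ by $x$ and letting
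$x\downarrow0$ gives $\ell(0)W(0,0)\le-U(0,0)^2<0$.
\end{proof}

\subsection{Proof of Proposition~\ref*{prop:curv}}

If $\zeta$ has no atoms, It\^o's formula and \eqref{eq:L} give
\begin{equation}\label{eq:ito}
\begin{aligned}
 (\E u^2)'&=a\,\E U^2,&\qquad(\E U^2)'&=a\,\E(V^2-2\alpha U^3),\\
 (\E V^2)'&=a\,\E(W^2-6\alpha UV^2),&(\E U^3)'&=3a\,\E(UV^2-\alpha U^4).
\end{aligned}
\end{equation}
By \ref{F2} the integrated identities extend to every $\zeta$, and the right sides are bounded
uniformly in $(\zeta,t)$. Since $\alpha$ is right continuous, \eqref{eq:ito} holds for right
derivatives at every $t<1$. Thus $h'=a\E U^2-1$, and \eqref{eq:curv} holds with
\[
 \omega=2a^2\,\E U^3,\qquad R=\frac{a'\,\E U^2+a^2\,\E V^2}{\omega}.
\]
The regularity claims follow from \eqref{eq:ito}. Also $h(0)=R(0)=0$, because $X_0=0$, the
functions $u$ and $V$ are odd, and $a'(0)=0$. Differentiating $\omega R$ gives
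\[
 \omega R'=a''\,\E U^2+a^3\,\E W^2
 +\Bigl\{a'(\E U^2)'+2aa'\,\E V^2-6a^3\alpha\,\E(UV^2)-\omega'R\Bigr\}.
\]
Each term in braces is a uniformly bounded factor times one of $a'$, $\E(UV^2)$ and $R$. These
three are jointly continuous in $(\zeta,t)$ and vanish at $t=0$. So, as $(\zeta,t)\to(\zeta_*,0)$,
fact \ref{F2} gives $\omega\to\omega_*$ and $\omega R'\to D_*$. Finally
$D_*\ge a_0^3W_*^2>0$ by Lemma~\ref{lem:barrier}.\qed

\subsection{Proof of Proposition~\ref*{prop:shape}}

A zero of $G_\zeta$ is a minimum point. It cannot be $1$, because $h_\zeta(1)=\E\tanh^2X_1-1<0$.
By \eqref{eq:G}, the first- and second-order conditions therefore read
\begin{equation}\label{eq:contact}
 h_\zeta(t)=0,\qquad h_\zeta'(t)\le0\qquad\text{at every positive contact }t .
\end{equation}
By \eqref{eq:limits} and Proposition~\ref{prop:cost}, there is $K\in(0,1)$ such that $R_\theta$
increases on $[0,K]$ for all small $\theta\ge0$.

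\emph{For these $\theta$, the zeros of $G_\theta$ in $(0,K)$ form an interval.} Otherwise there
are zeros $0<s<s'<K$ with $G_\theta>0$ between them. By Proposition~\ref{prop:cost},
$\alpha_\theta$ is constant on $(s,s')$, so $h_\theta''$ has the sign of an increasing function
there. Thus $h_\theta'$ first decreases and then increases, one phase being possibly absent, and
its maximum over $[s,s']$ is attained at an endpoint. By \eqref{eq:contact}, $h_\theta$ is then
nonincreasing on $[s,s']$ and vanishes at both ends. So $h_\theta=0$ and $G_\theta=0$ on $[s,s']$,
a contradiction.

By \eqref{H}, choose $\kappa\in(0,K)$ with $\zeta_*((\kappa,K))>0$. For $0<\varepsilon<\kappa$,
the measure $\zeta_*$ charges both open intervals $(0,\varepsilon)$ and $(\kappa,K)$. The same is
true of $\zeta_\theta$ for all small $\theta\ge0$, and then $G_\theta$ has a zero in each interval
and vanishes on $[\varepsilon,\kappa]$. This shows that $q_\theta\to0$ and that $G_0=0$ on
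$[0,\kappa]$.

Whenever $G_\theta=0$ on an interval $[q,\kappa]$ with $q<\kappa$, we have $h_\theta=0$ there, and
\eqref{eq:curv} gives $\alpha_\theta=R_\theta$ on $[q,\kappa)$. For $\theta=0$ this proves
\eqref{eq:shape}, and $\zeta_*(\{0\})=R_0(0)=0$.

Now let $\theta>0$. Then $\zeta_\theta\ne\zeta_*$, so $p(\theta)>p(0)$, and convexity gives
$G_\theta(0)=p'(\theta)>0$. Hence $q_\theta>0$, and $\alpha_\theta=\theta$ on $[0,q_\theta)$ by
Proposition~\ref{prop:cost}. For small $\theta$ the points $q_\theta<\kappa$ are zeros of
$G_\theta$ in $(0,K)$. So $G_\theta=0$ on $[q_\theta,\kappa]$, and \eqref{eq:shape} follows.\qed

\section{Accumulation at zero: proof of Proposition~\ref*{prop:H}}\label{sec:H}

\subsection{An inequality for tilted Gaussian laws}

\begin{lemma}\label{lem:square}
Let $r$ be a smooth odd function, bounded together with all its derivatives, with $r'>0$ on $\R$
and $r''\le0$ on $[0,\infty)$. For $\tau>0$, let $\langle\cdot\rangle$ be the mean under the
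probability density proportional to $\exp\bigl(\int_0^xr-x^2/(2\tau)\bigr)$. Then
\[
 \tau^2\bigl\langle(r'')^2-2(r')^3\bigr\rangle>\tfrac52\bigl\langle\tau(r')^2-r^2\bigr\rangle .
\]
\end{lemma}

\begin{proof}
Put $y=xr$, $z=xr-x^2r'$ and $v=-x^3r''$. Then $y>0$ for $x\ne0$, and $0\le z\le y$ by concavity
and monotonicity. Near zero, $y=O(x^2)$ and $z=O(x^4)$. Moreover
\begin{equation}\label{eq:yz}
 x^2r'=y-z,\qquad xy'=2y-z,\qquad xz'=z+v .
\end{equation}
If $g$ is smooth and $g,g'$ grow at most polynomially, integration by parts gives
$\tau^{-1}\langle xg\rangle=\langle g'+rg\rangle$. For $g=r^2/x$ this reads
\[
 \bigl\langle r^2/\tau-(r')^2\bigr\rangle=\bigl\langle r^3/x-(r/x-r')^2\bigr\rangle
 =\bigl\langle(y^3-z^2)/x^4\bigr\rangle .
\]
Next take $g=J/x^5$, where
\[
 J=\tfrac52(y^3-z^2)-\tfrac12\,y(y-z)(y+3z)=2y^3-y^2z+\tfrac32yz^2-\tfrac52z^2 .
\]
This $g$ is smooth, since $J=O(x^6)$ near zero. Because $J\le\frac52(y^3-z^2)$,
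\[
 \frac5{2\tau}\bigl\langle r^2/\tau-(r')^2\bigr\rangle\ge\frac1\tau\langle xg\rangle
 =\langle g'+rg\rangle .
\]
It therefore suffices to prove that $S:=(r'')^2-2(r')^3+g'+rg$ is positive for $x\ne0$. The
partial derivatives of $J$ are $J_y=6y^2-2yz+\frac32z^2$ and $J_z=3yz-y^2-5z$. By \eqref{eq:yz},
\begin{align*}
 x^6S&=v^2-2(y-z)^3+(2y-z)J_y+(z+v)J_z+(y-5)J\\
 &=v^2+vJ_z+\tfrac{15}2z^2-8yz^2+\tfrac12z^3+2y^4-y^3z+\tfrac32y^2z^2\\
 &=\bigl(v+\tfrac12J_z\bigr)^2
 +\tfrac14\Bigl\{5z^2-10y^2z+6y^4-2z^2(y-z)+y^2(y-z)(y+3z)\Bigr\}.
\end{align*}
The last term in braces is nonnegative, and $z(y-z)\le y^2/4$. So the expression in braces is at
least $5z^2-\frac{21}2y^2z+6y^4$. This is positive, because $y>0$ and $(21/2)^2<120$.
\end{proof}

\subsection{Excluding a gap at zero}

Let $\xi(t)=\beta^2t^2/2$ with $\beta>1$, and let all objects refer to $\zeta_*$. By
Proposition~\ref{prop:cost}, $G$ vanishes on $\supp\zeta_*$. If $\zeta_*=\delta_0$, then
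$\Phi=\log\cosh x+\beta^2(1-t)/2$ and $h'(0)=\beta^2-1>0$. This would make $G<G(0)=0$ just to the
right of zero. So $\zeta_*\ne\delta_0$.

Suppose that \eqref{H} fails. Then $\supp\zeta_*$ has a smallest positive point $q$, and
$\alpha_*$ equals $m=\zeta_*(\{0\})$ on $[0,q)$. Put $\Delta(t)=th'(t)-h(t)$. Then $\Delta(0)=0$,
and $\Delta(q)\le0$ by \eqref{eq:contact}. For $0<t<q$ and $\tau=\beta^2t$, the identities
\eqref{eq:ito} give
\[
 \Delta(t)=\E(\tau U^2-u^2),\qquad t\Delta'(t)=\tau^2\,\E(V^2-2mU^3).
\]
By \eqref{eq:girsanov}, the density of $X_t$ is proportional to $\exp(m\Phi(t,x)-x^2/(2\tau))$.

If $m=0$, then $\Delta'>0$ on $(0,q)$ by Lemma~\ref{lem:barrier}. This contradicts
$\Delta(q)\le0$.

If $m>0$, then by \ref{F1} and Lemma~\ref{lem:barrier} we may apply Lemma~\ref{lem:square} to
$r=mu(t,\cdot)$. After division by $m^2$ it says
\begin{equation}\label{eq:fivehalves}
 t\Delta'(t)>\tfrac52\Delta(t)\qquad(0<t<q).
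\end{equation}
So $t^{-5/2}\Delta$ is strictly increasing, and $\Delta(q)\le0$ forces $\Delta<0$ on $(0,q)$. Since
$(h/t)'=\Delta/t^2$ and $h(q)=0$, we get $h>0$ on $(0,q)$. Hence $G(0)>G(q)=0$. But $m>0$ puts zero
in the support of $\zeta_*$, where $G$ vanishes. This contradiction proves \eqref{H}.\qed

\section{Earlier work}\label{sec:prior}

Both theorems are due to Pei \cite{Pei26b}, whose proof is the only earlier one that we know. From
that paper we take the overall plan, the formula for $p'$, and the use of
$\int_0^qt\,h''\,dt=0$ to locate the first contact. None of its results is assumed here. Its
further theorems, on external fields, atoms at zero and the de Almeida--Thouless threshold, are
not treated. The individual steps have the following antecedents.

\begin{itemize}[leftmargin=*,itemsep=2pt,topsep=3pt]
\item The proof of Proposition~\ref{prop:cost} is the classical sensitivity argument for convex
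 programs \cite[Section~29]{Roc70}.
\item The identities \eqref{eq:ito} and \eqref{eq:curv}, and the relation $\alpha=R$ on an interval
 of support, are in Auffinger and Chen \cite[Lemma~2, Proposition~3 and the proof of
 Theorem~2]{AC15a}. In physics the quotient appears in \cite{SD84}. Pei uses it on the support, for
 the density of $\zeta_*$ and for a stability result near criticality.
\item Excluding gaps through the contact conditions at their two ends is the method of Zhou
 \cite{Zho26} and Lopatto \cite{Lop26a}. The form in which $h'$ decreases and then increases is
 Lopatto's. Pei applies the method locally to constrained minimizers, by proving $h'''>0$.
\item Lopatto \cite{Lop26a} proves $-V\ge2\alpha uU$ for $x\ge0$. That bound degenerates where
 $\alpha$ vanishes, and Lemma~\ref{lem:barrier} is a variant that does not. The sign $W_*<0$ is
 proved by parabolic comparison in \cite[Lemma~7.1]{AL26}, and by killed-diffusion and reflection
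 estimates in \cite[Lemma~5.3]{OAI26} and \cite{Pei26b}.
\item Proposition~\ref{prop:H} is Lopatto's theorem \cite{Lop26a}, where it is part of a proof of
 full replica symmetry breaking. The closest argument to Section~\ref{sec:H} is Pei's
 \cite[Section~5]{Pei26a}. It also studies $h(t)/t$ on the first gap and uses the sign of $V$. It
 proves that $h(t)/t$ is convex, that is, $t\Delta'\ge2\Delta$, by means of a polynomial inequality
 verified by computer. The constant $\frac52$ in \eqref{eq:fivehalves} serves equally well, and
 with the polynomial $J$ it leaves only the discriminant of a quadratic to check. To our knowledge
 Lemma~\ref{lem:square} is new. The function $-\Delta$ is also used in \cite{Lop26b}.
\end{itemize}

\appendix
\section{Fractional moments and upper tails}\label{app}

The following is the usual tilting step of the G\"artner--Ellis theorem \cite{DZ98}. It uses only
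that $\Lambda'$ is continuous and increases strictly from $\feq$ to $f_1$.

\begin{lemma}\label{lem:tilt}
Assume \eqref{H}. If real random variables $Y_N$ satisfy
$N^{-1}\log\E e^{\theta Y_N}\to\Lambda(\theta)$ for every $\theta\in(0,1)$, then \eqref{eq:ldp}
holds.
\end{lemma}

\begin{proof}
Markov's inequality at $\theta_f$ gives the upper bound. For the lower bound, let $f<f'<f_1$ and
choose $\theta\in(0,1)$ with $f<\Lambda'(\theta)<f'$. Let $\mathbb Q_N$ have density
$e^{\theta Y_N}/\E e^{\theta Y_N}$. For small $|s|$,
\[
 N^{-1}\log\E_{\mathbb Q_N}e^{sY_N}\to\Lambda(\theta+s)-\Lambda(\theta)=s\Lambda'(\theta)+o(s).
\]
Markov's inequality with a small $s$ of each sign gives $\mathbb Q_N(Nf\le Y_N\le Nf')\to1$. Also
\[
 \Prob(Y_N\ge Nf)\ge e^{-N\theta f'}\,\E e^{\theta Y_N}\;\mathbb Q_N(Nf\le Y_N\le Nf').
\]
So the lower limit in \eqref{eq:ldp} is at least $\Lambda(\theta)-\theta f'\ge\Sigma(f)-(f'-f)$.
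Let $f'\downarrow f$.
\end{proof}

\paragraph{The formula for the SK model.}
We quote \cite[Theorem~2.1]{CM19} with one scale, of exponent $\theta\in(0,1)$ and coupling
$\beta/\sqrt2$. In our notation it states that
\[
 \lim_{N\to\infty}\frac1{N\theta}\log\E(2^NZ_N)^\theta=\log2+\inf_\zeta P_\zeta .
\]
Once the levels of zero variance are discarded, the infimum runs over the measures with
$\alpha_\zeta=m_j$ on $[t_j,t_{j+1})$, where $k\ge0$, $\theta=m_0<\dots<m_k<1$ and
$0=t_0\le t_1\le\dots\le t_{k+1}=1$. The recursion defining the functional in \cite{CM19} is the
Cole--Hopf solution of \eqref{eq:pde} for such a measure. Since $t_1=0$ is allowed, these measures
are dense in $\{\zeta:\zeta(\{0\})\ge\theta\}$. By continuity of $P$ the infimum is $p(\theta)$,
which gives \eqref{FM}. Other sources are \cite{Tal07,CGKLM}.

\paragraph{The Hamiltonian without diagonal terms.}
The field $\beta N^{-1/2}\sum_{i<j}g_{ij}\sigma_i\sigma_j$ has covariance
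$\beta^2(\sigma\cdot\sigma')^2/(2N)-\beta^2/2$. Adding one independent $\mathcal N(0,\beta^2/2)$
variable turns it into $H_N$. So the second choice of $Y_N$ in Theorem~\ref{thm:sk}(c) satisfies
$\E e^{\theta Y_N}=e^{-\theta^2\beta^2/4}\,\E Z_N^\theta$, and Lemma~\ref{lem:tilt} applies to both
choices.

\end{document}
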